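\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\oA}{\overline{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cL}{{\mathscr L}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\by}{{\mathbf y}}
\newcommand{\bz}{{\mathbf z}}
\newcommand{\LL}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Quot}{\operatorname{Frac}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
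\newcommand{\End}{\operatorname{End}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\soc}{\operatorname{soc}}

\begin{document}

\title{Factorial subalgebras of cluster algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gei{\ss}, Leclerc and Schr\"oer proved that a factorial subalgebra of a cluster algebra which contains the coefficients and two disjoint clusters is the whole algebra. We determine all factorial subalgebras of an upper cluster algebra which contain the coefficients and one cluster: they arise by freezing. For smooth subalgebras we give a criterion which needs no cluster at all. For Krull subalgebras we replace factoriality by a sharp inequality for the class group. It follows that every pair of disjoint clusters cuts out the upper cluster algebra if and only if all seeds are coprime. We also prove the conjecture of the same authors that indecomposable rigid elements of the dual semicanonical basis are prime.
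\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\parskip2mm

\section{Introduction and main results}

\subsection{Introduction}
Gei{\ss}, Leclerc and Schr\"oer \cite{GLS} showed that cluster variables are irreducible, and they deduced the following criterion.

\begin{Thm}[{\cite[Theorem~1.4]{GLS}}]\label{old}
Let $U$ be a factorial subalgebra of a cluster algebra $\cA$. If $U$ contains the coefficient ring and two disjoint clusters, then $U=\cA$, and $\cA$ is the intersection of the Laurent polynomial rings of these two clusters.
\end{Thm}

This leads to three questions:
\begin{itemize}
\item Which factorial subalgebras contain a given cluster?
\item Is there a criterion for subalgebras which are not known to contain any cluster?
\item What remains true for cluster algebras which are not factorial?
\end{itemize}
We answer them without assumptions on the rank of the exchange matrix. We also extend the irreducibility theorem behind the criterion, as conjectured in \cite{GLS}.

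\subsection{Cluster algebras and upper bounds}
We keep the conventions of \cite{GLS}. The ground ring $K$ is $\Z$ or a field of characteristic $0$. We fix $m\ge p\ge n\ge1$ with $m>1$, and a seed $(\bx,B)$ of $\cF=K(x_1,\ldots,x_m)$. The matrix $B\in M_{m,n}(\Z)$ is connected and has a skew-symmetrizable principal part. In particular, no column is zero. The coefficient ring is
$$
L:=K[x_{n+1}^{\pm1},\ldots,x_p^{\pm1},x_{p+1},\ldots,x_m].
$$
For a seed $(\by,C)$ which is mutation equivalent to $(\bx,B)$ let $\cL_\by:=L[y_1^{\pm1},\ldots,y_n^{\pm1}]$. Mutation at $k\le n$ gives a cluster $\by_k$, in which $y_k$ is replaced by $y_k^*=f_k/y_k$, where
$$
f_k:=\prod_{c_{ik}>0}y_i^{c_{ik}}+\prod_{c_{ik}<0}y_i^{-c_{ik}}.
$$
The cluster algebra $\cA$ is generated over $L$ by all cluster variables. By the Laurent phenomenon \cite{FZ1,FZ2} it lies in the upper cluster algebra $\oA:=\bigcap_\by\cL_\by$. Clusters $\by$ and $\bz$ are \emph{disjoint} if $y_i\neq z_j$ for all $i,j\le n$. We write
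$$
U(\by,\bz):=\cL_\by\cap\cL_\bz
\quad\text{and}\quad
U(\by,C):=\cL_\by\cap\bigcap_{k=1}^n\cL_{\by_k}.
$$

For $D\subseteq\{1,\ldots,n\}$ let
$$
\oA_D(\by,C):=\bigcap_\bz L[z_1,\ldots,z_n][z_k^{-1}\mid k\in D],
$$
where $\bz$ runs over the clusters obtained from $(\by,C)$ by mutations at indices in $D$. This is the upper cluster algebra in which the $y_k$ with $k\notin D$ have become non-invertible coefficients.

\subsection{Exchange polynomials and Laurent expansions}
We call $B$ \emph{totally coprime} if $f_1,\ldots,f_n$ are pairwise coprime polynomials for every seed of $\cA$. This holds if $B$ has maximal rank \cite[Proposition~1.8]{BFZ}.

Let $d_k$ be the greatest common divisor of the $k$th column of $B$. It does not change under mutation. Let $\ell_k$ be the number of irreducible factors of $X^{d_k}+1$ in $K[X]$, and set
$$
e(B):=\sum_{k=1}^n(\ell_k-1).
$$

Given a cluster $\by$ and $w\in\Z^m$, let $\ord_w$ be the valuation of $\cF$ with
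$$
\ord_w\Big(\sum_a\la_a\by^a\Big)=\min\{w\cdot a\mid\la_a\ne0\}.
$$
For the $k$th unit vector we write $\ord_k$. We regard $\Z^n$ as the subgroup $\Z^n\times\{0\}$ of $\Z^m$. A subalgebra $U$ of $\oA$ \emph{lies in a half-space} with respect to $\by$ if $\ord_w$ is non-negative on $U$ for some non-zero $w\in\Z^n$. Finally, let
$$
D_\by(U):=\{1\le k\le n\mid \ord_k(u)<0\text{ for some }u\in U\}.
$$
Both notions can be read off from the Laurent expansions of a set of generators of $U$.

\subsection{Main results}
The first result classifies the factorial subalgebras containing one cluster.

\begin{Thm}\label{Main1}
Let $(\by,C)$ be a seed of $\cA$, and let $U$ be a factorial algebra with $L[y_1,\ldots,y_n]\subseteq U\subseteq\oA$. Set $D:=D_\by(U)$. Then $\ell_k=1$ for all $k\in D$, and
$$
U=\oA_D(\by,C).
$$
In particular, $U=\oA$ if and only if each of $y_1,\ldots,y_n$ occurs in the denominator of some element of $U$.

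If $B$ is totally coprime, then every subset of $\{k\mid\ell_k=1\}$ arises in this way from exactly one $U$.
\end{Thm}

Thus the second cluster in Theorem~\ref{old} can be replaced by a condition on denominators which is obviously necessary. For smooth subalgebras the first cluster can be dropped as well. Smooth algebras are finitely generated by definition, and $v_\pi$ denotes the valuation of a prime element $\pi$.

\begin{Thm}\label{Main2}
Let $U$ be a smooth factorial $K$-algebra with $L\subseteq U\subseteq\oA$ and $\Quot(U)=\cF$. Let $\by$ be any cluster. Then $U\ne\oA$ if and only if $v_\pi=\ord_w$ for some prime element $\pi$ of $U$ and some non-zero $w\in\Z^n$. In particular, $U=\oA$ or $U$ lies in a half-space.
\end{Thm}

The last assertion fails without smoothness, see Section~\ref{exsing}. The next result removes factoriality from Theorem~\ref{old}. We denote the class group of a Krull domain $U$ by $\Cl(U)$.

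\begin{Thm}\label{Main3}
Let $U$ be a Krull domain with $L\subseteq U\subseteq\oA$ which contains two disjoint clusters $\by$ and $\bz$. Then
$$
\rk\Cl(U)\ge e(B).
$$
Equality holds if and only if $U=\oA$ and $B$ is totally coprime. In this case $\oA=U(\by,\bz)$.
\end{Thm}

Theorem~\ref{old} is the case $\Cl(U)=0$ and $U\subseteq\cA$. We also find the exact range in which its second conclusion holds for all disjoint pairs.

\begin{Thm}\label{Main4}
The following are equivalent:
\begin{itemize}
\item[(i)] $B$ is totally coprime.
\item[(ii)] $\oA$ is a Krull domain and $\rk\Cl(\oA)=e(B)$.
\item[(iii)] $\oA=U(\by,\bz)$ for all disjoint clusters $\by$ and $\bz$.
\end{itemize}
\end{Thm}

Now let $\n$ be the positive part of a symmetric Kac-Moody Lie algebra. The elements $\rho_Z$ of the dual semicanonical basis of $U(\n)^*_{\rm gr}$ are indexed by the irreducible components $Z$ of the varieties of nilpotent modules over the preprojective algebra. Those $\rho_Z$ which are cluster variables for some Weyl group element are prime \cite[Theorem~8.3]{GLS}. The following is \cite[Conjecture~8.4]{GLS}.

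\begin{Thm}\label{Main5}
If $Z$ contains an indecomposable rigid module, then $\rho_Z$ is a prime element of $U(\n)^*_{\rm gr}$.
\end{Thm}

\subsection{Earlier work}
Cao, Keller and Qin \cite{CKQ} proved that $\oA$ is factorial and is an intersection of two Laurent polynomial rings if $B$ has maximal rank and all $d_k=1$. For factoriality see also \cite[Corollary~4.7]{GHK}. For $K=\C$ and $p=m$, Ramani \cite[Theorem~5.3.1]{R} proved statement (iii) of Theorem~\ref{Main4} for every $B$ of maximal rank. What Theorem~\ref{Main4} adds is the removal of the rank condition, and the converse.

Class groups of cluster algebras were first determined by Garcia Elsener, Lampe and Smertnig \cite{GELS}, and we use their method of counting the prime divisors of a cluster. The implication (i)~$\Rightarrow$~(ii) of Theorem~\ref{Main4} is essentially due to Pompili \cite{P}. These results concern $\cA$ or $\oA$, whereas Theorems~\ref{Main1}, \ref{Main2} and \ref{Main3} identify an unknown subalgebra.

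\section{Valuations attached to a seed}

In this section we collect some elementary facts, most of which are well known, compare \cite{BFZ,CKQ,GLS}. For Krull domains we refer to \cite{F}.

Fix a seed $(\by,C)$ of $\cA$. For $1\le k\le n$ set
$$
R_k:=L[y_j^{\pm1}\mid j\le n,\ j\ne k]
\quad\text{and}\quad
S_k:=\cL_\by\cap\cL_{\by_k}.
$$
Comparing coefficients of powers of $y_k$ gives
$$
S_k=R_k[y_k,y_k^*]\cong R_k[Y,Y^*]/(YY^*-f_k).
$$
We have $f_k=M^{d_k}+N^{d_k}$ for coprime monomials $M$ and $N$. The exponent vector of $M/N$ is primitive, so it is part of a basis of $\Z^m$. Hence $f_k$ factors like $X^{d_k}+1$. It is a product of $\ell_k$ pairwise non-associate primes $q$ of $R_k$, each of which has at least two terms. Such a $q$ is also prime in $\cL_{\by_k}$. Let $\nu_{k,q}$ be the corresponding valuation of $\cL_{\by_k}$. Since $y_k=f_k/y_k^*$, we have
\begin{equation}\label{eqS}
\nu_{k,q}(y_j)=\delta_{jk}
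\quad\text{and}\quad
S_k=\{u\in\cL_\by\mid\nu_{k,q}(u)\ge0\text{ for all }q\}.
\end{equation}

\begin{Lem}\label{irr}
Let $U$ be an algebra with $L\subseteq U\subseteq\oA$. Then $U^\times=L^\times$, and the cluster variables contained in $U$ are irreducible and pairwise non-associate in $U$. If $K=\Z$, then prime numbers are irreducible in $U$.
\end{Lem}

\begin{proof}
If $0\ne\la\by^a\in\oA$, then $a_k=\nu_{k,q}(\la\by^a)\ge0$ for all $k\le n$. All factors of $1$, of $y_k$ or of a prime number in $\cL_\by$ have the form $\la\by^a$. This gives the statements on units and irreducibility. Distinct cluster variables do not differ by a factor in $L^\times$, by \cite[Corollary~2.3]{GLS}.
\end{proof}

\begin{Lem}\label{ord}
For $1\le j\le m$ with $j\ne k$, the clusters $\by$ and $\by_k$ define the same valuation $\ord_j$.
\end{Lem}

\begin{proof}
Consider $\ord_j$ for $\by$. The element $y_k^*$ has value $0$ and residue $(f_k|_{y_j=0})/y_k$. Thus the residues of the entries of $\by_k$ other than $y_j$ are algebraically independent. So the value of a polynomial in $\by_k$ is the least exponent of $y_j$ occurring in it.
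\end{proof}

\begin{Cor}\label{disjoint}
If $\bz$ is obtained from $(\by,C)$ by mutating once at each index, in any order, then $\by$ and $\bz$ are disjoint.
\end{Cor}

\begin{proof}
By Lemma~\ref{ord} we have $\ord_k(z_k)=-1$ for all $k\le n$.
\end{proof}

\begin{Thm}[{\cite[Corollary~1.7]{BFZ}}]\label{star}
If $B$ is totally coprime, then $U(\by,C)$ does not depend on the seed. Thus $\oA=\bigcap_{k=1}^nS_k$.
\end{Thm}

In \cite{BFZ} one has $K=\Z$ and $p=m$. The statement extends to our fields, since finite intersections commute with flat base change. It extends to $p<m$ by imposing the conditions $\ord_j\ge0$ for $j>p$, which do not depend on the cluster by Lemma~\ref{ord}.

\section{Factorial subalgebras containing a cluster}

In this section we prove Theorem~\ref{Main1}. For an algebra $U$ with $L[y_1,\ldots,y_n]\subseteq U\subseteq\oA$ let
$$
U_k:=U[y_j^{-1}\mid j\le n,\ j\ne k].
$$
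Then $R_k[y_k]\subseteq U_k\subseteq S_k$. The next lemma shows that one denominator suffices to detect all factors of $f_k$.

\begin{Lem}\label{primes}
Assume that $U$ is a Krull domain, and let $k\in D_\by(U)$. For each prime factor $q$ of $f_k$ there is a prime ideal $Q$ of height one in $U_k$ with $y_k\in Q$ and $Q\cap R_k=qR_k$.
\end{Lem}

\begin{proof}
Choose $u=\sum_{j\ge-s}c_jy_k^j\in U$ with $c_j\in R_k$, $s>0$ and $c_{-s}\ne0$. Then
$$
c_{-s}=y_k^su-\sum_{j>-s}c_jy_k^{j+s}\in y_kU_k.
$$
The prime ideal $P:=U_k\cap q\cL_{\by_k}$ contains $y_k$, and $P\cap R_k=qR_k$. Since $U_k$ is a Krull domain, there is a prime $Q$ of height one with $y_k\in Q\subseteq P$. The prime ideal $Q\cap R_k$ contains $c_{-s}\neq0$ and lies in $qR_k$, which has height one. So it equals $qR_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main1}]
By Lemma~\ref{irr} the elements $y_1,\ldots,y_n$ are pairwise non-associate primes of $U$. Hence $y_k$ is prime in $U_k$, and writing fractions in lowest terms shows that $U=\bigcap_kU_k$.

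For $k\notin D$ we have $U_k=R_k[y_k]$. For $k\in D$, the ideal $Q$ in Lemma~\ref{primes} must be $y_kU_k$, whichever $q$ we take. Thus $\ell_k=1$ and $f_k\in y_kU_k$. So $y_k^*\in U_k$ and $U_k=S_k$. We get
\begin{equation}\label{eqU}
U=\bigcap_{k\in D}S_k\cap\bigcap_{k\notin D}R_k[y_k].
\end{equation}
The right-hand side contains $\oA_D(\by,C)$. Conversely, let $\bz$ be obtained from $\by$ by mutations at indices in $D$. Then $U\subseteq\cL_\bz$, and by Lemma~\ref{ord} no $z_k=y_k$ with $k\notin D$ occurs in the denominator of an element of $U$ expanded in $\bz$. Therefore $U=\oA_D(\by,C)$. Since $\ord_k(y_k^*)=-1$, we have $U=\oA$ exactly when $D=\{1,\ldots,n\}$.

Now let $B$ be totally coprime, let $D\subseteq\{k\mid\ell_k=1\}$, and define $U$ by (\ref{eqU}). Then $U\subseteq\oA$ by Theorem~\ref{star}. By (\ref{eqS}) the ring $U$ is cut out of $\cL_\by$ by $n$ discrete valuations $\nu_k$ with $\nu_k(y_j)=\delta_{jk}$. So $U$ is a Krull domain, and the ideals $y_kU=\{u\in U\mid\nu_k(u)>0\}$ are prime. As $\cL_\by$ is factorial, so is $U$ by Nagata's theorem. For $k\in D$ we have $y_k^*\in U$, and hence $D_\by(U)=D$.
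\end{proof}

\section{Smooth factorial subalgebras}

This section contains the proof of Theorem~\ref{Main2}.

\subsection{A Jacobian criterion}
Consider the forms
$$
\omega:=\frac{dy_1}{y_1}\wedge\cdots\wedge\frac{dy_m}{y_m}
\quad\text{and}\quad
\omega_0:=x_{p+1}\cdots x_m\,\omega .
$$
Since $f_k$ does not involve $y_k$, a mutation only changes their sign. So $\omega_0$ generates $\Omega^m_{\cL_\bz/K}$ for every cluster $\bz$. The form $\omega$ is the log volume form used in \cite{BMRS,GHK}.

Let $U\subseteq\oA$ be a smooth factorial $K$-algebra with $\Quot(U)=\cF$ and $L^\times\subseteq U$. The invertible module $\Omega^m_{U/K}$ is free, since $U$ is factorial. Write a generator as $J\omega_0$ with $J\in\cF$. The following argument is modelled on the classical birational case of the Jacobian problem.

\begin{Lem}\label{jac}
We have $J\in\oA$. Moreover, $U=\oA$ if and only if $J\in L^\times$.
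\end{Lem}

\begin{proof}
The inclusion $U\subseteq\cL_\bz$ gives $J\in\cL_\bz$ for every $\bz$. If $U=\oA$, then every $\cL_\bz$ is a localization of $U$. So $J$ is a unit in every $\cL_\bz$, and $J\in\oA^\times=L^\times$.

Conversely, let $J\in L^\times$. Then $U\to\cL_\bz$ is a homomorphism of smooth $K$-algebras which induces an isomorphism on differentials. It is therefore \'etale, and in particular flat. Write an element of $\oA$ as $a/b$ with $a,b\in U$ coprime. Multiplication by $a$ is injective on $U/bU$, hence on $\cL_\bz/b\cL_\bz$. But $a\in b\cL_\bz$. So $b$ is a unit in every $\cL_\bz$, which gives $b\in L^\times$ and $a/b\in U$.
\end{proof}

Applied to a polynomial ring, the lemma reads as follows.

\begin{Cor}\label{poly}
Let $p=n$, and let $u_1,\ldots,u_m\in\oA$ generate the field $\cF$. Then $\oA=K[u_1,\ldots,u_m]$ if and only if
$$
x_1\cdots x_n\det(\partial u_i/\partial x_j)\in K^\times .
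$$
\end{Cor}

\subsection{Proof of Theorem~\ref{Main2}}
Assume that $U\ne\oA$. By Lemma~\ref{jac} we have $J^{-1}\notin U$. So there is a prime element $\pi$ of $U$ with $v_\pi(J)>0$. With $V:=U_{(\pi)}$ this means that $\omega_0\notin\Omega^m_{V/K}$.

Write $y_i=\pi^{w_i}\varepsilon_i$ with $w_i\in\Z$ and $\varepsilon_i\in V^\times$. Then
$$
\frac{dy_i}{y_i}=w_i\frac{d\pi}{\pi}+\frac{d\varepsilon_i}{\varepsilon_i},
$$
so $\omega$ has at most a simple pole along $\pi$. Since $L\subseteq U$, we have $w_j=0$ for $n<j\le p$ and $w_j\ge0$ for $j>p$. As $\omega_0$ has a pole, we conclude that $\omega$ has a pole, that $w_j=0$ for all $j>n$, and that $w\ne0$.

The residue field $\kappa$ of $V$ has characteristic $0$. Otherwise $K=\Z$, and by Lemma~\ref{irr} we could take $\pi$ to be a prime number. Then $d\pi=0$, and there would be no pole.

We now use the standard argument showing that the poles of $\omega$ are toric. Choose Laurent monomials $s_1,\ldots,s_m$ in $\by$ whose exponents form a basis of $\Z^m$, such that $c:=v_\pi(s_1)>0$ and $v_\pi(s_i)=0$ for $i\ge2$. Modulo $\Omega^m_{V/K}$ we have
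$$
\omega\equiv\pm c\,\frac{d\pi}{\pi}\wedge\frac{ds_2}{s_2}\wedge\cdots\wedge\frac{ds_m}{s_m}.
$$
Since $\omega$ has a pole, the image of $ds_2\wedge\cdots\wedge ds_m$ in $\Omega^{m-1}_{\kappa/K}$ is non-zero. So the residues of $s_2,\ldots,s_m$ are algebraically independent over $K$. Thus a Laurent polynomial $\sum_js_1^jP_j(s_2,\ldots,s_m)$ has value $c\min\{j\mid P_j\ne0\}$. This says that $v_\pi=\ord_w$.

Conversely, suppose that $U=\oA$ and $v_\pi=\ord_w$ with $0\ne w\in\Z^n$. Then $\pi$ divides some $y_k$ with $k\le n$. By Lemma~\ref{irr} it is associate to $y_k$, and $w$ is the $k$th unit vector. This contradicts $\ord_k(y_k^*)=-1$.\qed

\section{Krull subalgebras and disjoint clusters}

In this section we prove Theorems~\ref{Main3} and \ref{Main4}.

\subsection{Factors of Laurent expansions}
Part (i) of the next proposition also follows from the results on denominator vectors in \cite{CL}. The first step of the proof is the coprimality of cluster variables with principal coefficients, which is known from \cite{CKQ}. The point is that part (ii) holds in any rank.

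\begin{Prop}\label{factors}
Let $\by$ and $\bz$ be clusters of $\cA$, and let $k\le n$ be such that $y_k$ does not belong to $\bz$.
\begin{itemize}
\item[(i)] With respect to $\by$ we have $\ord_k(z_j)<0$ for some $j$.
\item[(ii)] The element $y_k$ has at least $\ell_k$ prime factors in $\cL_\bz$, counted with multiplicity.
\end{itemize}
\end{Prop}

\begin{proof}
Append an identity matrix below the exchange matrix of $\by$, call the new coefficients $t_1,\ldots,t_n$, and make all coefficients invertible. The new seed has maximal rank. The mutations leading from $\by$ to $\bz$ now produce elements $\tilde z_1,\ldots,\tilde z_m$. Let $\widetilde\cL$ be the Laurent polynomial ring in the $\tilde z_j$ and $t_i$. Let $\cL'$ be the Laurent polynomial ring of the mutation at $k$ of the new seed. In $\cL'$ the element $y_k$ is associate to the prime
$$
f:=t_kM^d+N^d,\qquad\text{where } d:=d_k \text{ and } f_k=M^d+N^d.
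$$

Setting all $t_i=1$ turns the expansions of the $\tilde z_j$ in $\by$, and of $y_k$ in $\tilde\bz$, into the corresponding expansions for $\cA$. Each of these elements is a quotient of polynomials with non-negative integer coefficients. Hence, if the $t_i$ have weight $0$,
\begin{equation}\label{nocancel}
\text{this specialization preserves their values under all }\ord_w.
\end{equation}

We claim that $f$ does not divide any $\tilde z_j$ in $\cL'$. Otherwise $j\le n$, and $\tilde z_j/y_k$ lies in the upper bound of the new seed. By Theorem~\ref{star} and Lemma~\ref{irr} we get $\tilde z_j=y_k$, so $z_j=y_k$, a contradiction.

If $\ord_k(\tilde z_j)>0$, then $\tilde z_j/y_k$ is a polynomial in $y_k$ and lies in $\cL'$. So the claim gives $\ord_k(\tilde z_j)\le0$ for all $j$. These values cannot all be zero, because $f/y_k\in\widetilde\cL$ has value $-1$. Together with (\ref{nocancel}) this proves (i).

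Now adjoin $\tau$ with $\tau^d=t_k$. In the Laurent polynomial ring $\cL'[\tau]$ the element $f=(\tau M)^d+N^d$ has pairwise non-associate prime factors $q_1,\ldots,q_{\ell_k}$. Each of them lies over the prime ideal $f\cL'$, so none of them divides any $\tilde z_j$. They remain non-associate primes in
$$
H:=\cL'[\tau][\tilde z_1^{-1},\ldots,\tilde z_n^{-1}].
$$
By the Laurent phenomenon $H$ is also a localization of $\widetilde\cL[\tau]$. So the $q_s$ are associate in $H$ to pairwise non-associate primes $g_s$ of $\widetilde\cL[\tau]$, and
\begin{equation}\label{eqg}
y_k=g_0g_1\cdots g_{\ell_k}\quad\text{with }g_0\in\widetilde\cL[\tau].
\end{equation}

For $s\ge1$, at least two different monomials in $\tilde z_1,\ldots,\tilde z_m$ occur in $g_s$. Otherwise $q_s$ would divide in $\cL'[\tau]$ a non-zero Laurent polynomial in $\tau$ and the $t_i$. This is impossible, since up to a unit $q_s$ is a polynomial in $\tau M/N$ with at least two terms, and $M\ne N$.

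Put $\tau=t_1=\cdots=t_n=1$ in (\ref{eqg}), and consider the valuations $\ord_w$ for $\tilde\bz$ and $\bz$. The value of a factor cannot decrease, and by (\ref{nocancel}) the value of the product is unchanged. So the value of each factor is unchanged, for all $w\in\Z^m$. Thus each $g_s$ with $s\ge1$ specializes to a Laurent polynomial with at least two terms. This gives $\ell_k$ non-invertible factors of $y_k$ in a localization of $\cL_\bz$, and (ii) follows.
\end{proof}

\subsection{The class group inequality}
We prove the inequality for arbitrary families of clusters.

\begin{Thm}\label{krull}
Let $\cY$ be a non-empty set of clusters such that no cluster variable belongs to all of them. Let $U$ be a Krull domain with $L\subseteq U\subseteq\oA$ which contains all clusters in $\cY$. Then $\rk\Cl(U)\ge e(B)$. If equality holds, then
$$
U=\oA=\bigcap_{\bz\in\cY}\cL_\bz .
$$
\end{Thm}

\begin{proof}
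For $\bz\in\cY$ the ring $\cL_\bz$ is the localization of $U$ at $z_1\cdots z_n$. Fix $\by\in\cY$, and let $t$ be the number of height one primes of $U$ which contain $y_1\cdots y_n$. Nagata's theorem gives an exact sequence
$$
0\to\cL_\by^\times/U^\times\to\Z^t\to\Cl(U)\to0 .
$$
The first term is $\Z^n$ by Lemma~\ref{irr}, so
\begin{equation}\label{eqrank}
\rk\Cl(U)=t-n.
\end{equation}

Proposition~\ref{factors}(i) shows that $D_\by(U)=\{1,\ldots,n\}$. By Lemma~\ref{primes} there are, for each $k$, at least $\ell_k$ height one primes of $U$ which contain $y_k$ and no other $y_j$ with $j\le n$. Hence $t\ge\sum_k\ell_k$, which is the inequality.

Assume that equality holds. Then $y_k$ lies in exactly $\ell_k$ height one primes $Q$, and each $U_Q$ is a localization of $U_k$. Choose $\bz\in\cY$ not containing $y_k$, and let $g$ be a prime factor of $y_k$ in $\cL_\bz$. The ring $V:=(\cL_\bz)_{(g)}$ is one of these $U_Q$. It contains $R_k$ and $\oA$, so
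$$
U_k\subseteq S_k\subseteq V.
$$
Therefore $V$ is a localization of $S_k$. The ring $S_k/y_kS_k\cong(R_k/f_kR_k)[Y^*]$ is reduced, so $g$ occurs in $y_k$ with multiplicity one.

By Proposition~\ref{factors}(ii) there are thus at least $\ell_k$ pairwise non-associate primes $g$. They account for all the primes $Q$ containing $y_k$, so $\cL_\bz\subseteq U_Q$ for each of them. If a height one prime $Q$ contains none of $y_1,\ldots,y_n$, then $\cL_\by\subseteq U_Q$. It follows that
$$
U=\bigcap_QU_Q\supseteq\bigcap_{\bz\in\cY}\cL_\bz\supseteq\oA\supseteq U,
$$
and the proof is complete.
\end{proof}

\subsection{Proofs of Theorems~\ref{Main3} and \ref{Main4}}
We begin with Theorem~\ref{Main4}. Recall that if a Krull domain is an intersection of finite character of discrete valuation rings of its fraction field, then each of its localizations at a height one prime is one of these rings.

(i) $\Rightarrow$ (ii). By Theorem~\ref{star} and (\ref{eqS}), the ring $\oA$ is cut out of $\cL_\by$ by the valuations $\nu_{k,q}$. So it is a Krull domain, and at most $\sum_k\ell_k$ height one primes contain $y_1\cdots y_n$. By (\ref{eqrank}) the rank of $\Cl(\oA)$ is at most $e(B)$. Theorem~\ref{krull}, applied to the set of all clusters, gives the other inequality.

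(ii) $\Rightarrow$ (iii). Apply Theorem~\ref{krull} with $U=\oA$ and $\cY=\{\by,\bz\}$.

(iii) $\Rightarrow$ (i). Suppose that for some seed $(\by,C)$ and some $i\ne j$ the polynomials $f_i$ and $f_j$ have a common prime factor $q$. Mutate once at each index, starting with $j$. By Corollary~\ref{disjoint} this gives a cluster $\bz$ disjoint from $\by$, with $z_j=f_j/y_j$. By assumption $\oA=\cL_\by\cap\cL_\bz$, and this is a Krull domain. Since $\cL_{\by_i}$ is a localization of $\oA$, the valuation $\nu_{i,q}$ belongs to a height one prime of $\oA$. So its valuation ring contains $\cL_\by$ or $\cL_\bz$. But $\nu_{i,q}(y_i)>0$ and $\nu_{i,q}(z_j)>0$, a contradiction.

This proves Theorem~\ref{Main4}. Theorem~\ref{Main3} follows from Theorem~\ref{krull} and the equivalence of (i) and (ii).\qed

\section{Examples}

In this section $K$ is a field.

\subsection{Examples of rank one}
Let $n=1$, $m=p=2$ and $x_1x_1^*=1+x_2$. Then $\cA=\oA=L[x_1,x_1^*]$. The subalgebras
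$$
L[x_1,(1+x_2)x_1^*]\quad\text{and}\quad L[x_1,(2+x_2)x_1^*]
$$
contain $\bx$ and do not lie in a half-space. Their components of degree $-1$ in $x_1$ show that they are proper. The first has the equation $x_1u=(1+x_2)^2$, so it is normal with class group $\Z/2\Z$. The second has the equation $x_1u=(1+x_2)(2+x_2)$, so it is smooth.

Thus factoriality in Theorem~\ref{Main1} cannot be weakened to finiteness of the class group, and it cannot be omitted in Theorem~\ref{Main2}. The subalgebra $L[x_1+x_1^*]$ shows that Theorem~\ref{Main2} also needs $\Quot(U)=\cF$.

\subsection{A singular factorial subalgebra}\label{exsing}
Let $n=2$, $m=p=3$ and
$$
B=\begin{pmatrix}0&-2\\2&0\\-1&1\end{pmatrix},
\qquad
\theta:=\frac{x_1^2+x_2^2+x_3}{x_1x_2}=\frac{x_1^*x_2^*-x_1x_2}{x_3}\in\cA .
$$
The polynomial ring $K[x_1,x_2,\theta]$ contains $x_3$, and both $x_1$ and $x_2$ occur in the denominator of $\theta$. So Theorem~\ref{Main1} gives
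$$
\cA=\oA=K[x_1,x_2,\theta][x_3^{-1}].
$$
Put $\pi:=\theta-x_3$, $u:=\pi x_1$, $v:=\pi x_2$ and $U:=L[\pi,u,v]$. We have
$$
u^2+v^2-(\pi+x_3)uv+x_3\pi^2=0 .
$$
The left-hand side is monic in $u$, and modulo $\pi$ it becomes the irreducible polynomial $u^2+v^2-x_3uv$. Hence this is the defining relation of $U$, the element $\pi$ is prime in $U$, and $u\notin\pi U$. Since $U[\pi^{-1}]=\cA[\pi^{-1}]$, Nagata's theorem shows that $U$ is factorial. We have $\Quot(U)=\cF$ and $x_1\notin U$.

The exponents $(1,-1)$, $(-1,1)$ and $(-1,-1)$ of $(x_1,x_2)$ occur in $\theta$, and $(1,0)$ occurs in $u$. So the proper subalgebra $U$ does not lie in a half-space. Thus smoothness cannot be omitted in Theorem~\ref{Main2}.

\subsection{The Markov matrix}
Let $K=\C$, $m=n=3$ and
$$
B=\begin{pmatrix}0&2&-2\\-2&0&2\\2&-2&0\end{pmatrix}.
$$
Every mutation replaces $B$ by $-B$, so $B$ is totally coprime. It has rank $2$, and $e(B)=3$. By Theorem~\ref{Main4} we have $\oA=U(\by,\bz)$ for all disjoint clusters, although $\oA$ is not factorial and $B$ does not have maximal rank.

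\section{Prime elements in the dual semicanonical basis}

In this section we prove Theorem~\ref{Main5}. A rigid module $M$ is not assumed to belong to a category attached to a Weyl group element, or to be reachable by mutations. We evaluate on a long product of one-parameter subgroups and replace $M$ by a rigid module in such a category. Then the irreducibility argument of \cite{GLS} applies.

\subsection{Preprojective algebras}\label{facts}
Let $Q$ be an acyclic quiver of the type of $\n$, with vertices $1,\ldots,n$. Let $\LL$ be its completed preprojective algebra over $\C$, with radical $\m$. In this section $S_i$ denotes the simple module at $i$, and $I_i$ is its annihilator. The finite-dimensional $\LL$-modules are the nilpotent modules over the preprojective algebra.

The algebra $R:=U(\n)^*_{\rm gr}$ is a polynomial ring, possibly in infinitely many variables. So its irreducible elements are prime. It is spanned by elements $\delta_X$ of degree $\dim X$, where $X$ runs over the finite-dimensional modules. If $Z$ contains a rigid module $M$, then $\rho_Z=\delta_M$. We use the following facts, see \cite{GLSSemi2} and \cite[Section~2]{GLSKM}.
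\begin{itemize}
\item[(a)] We have $\dim\Ext^1_\LL(X,Y)=\dim\Ext^1_\LL(Y,X)$ and $\delta_X\delta_Y=\delta_{X\oplus Y}$. If $\Ext^1_\LL(X,Y)\ne0$, then $\delta_X\delta_Y$ is a linear combination of the $\delta_E$, where $E$ is the middle term of a non-split extension of $X$ by $Y$ or of $Y$ by $X$. If this group has dimension one, then $\delta_X\delta_Y=\delta_E+\delta_{E'}$ for the two middle terms.
\end{itemize}

Adding a vertex with two arrows to each old vertex embeds $R$ as a graded algebra into the corresponding larger algebra. This preserves the elements $\delta_X$, rigidity and indecomposability. So we may assume that $Q$ is connected and not a Dynkin quiver.

For a reduced word $(i_1,\ldots,i_r)$ put $J_k:=I_{i_k}\cdots I_{i_1}$, $J_0:=\LL$ and $\LL_k:=\LL/J_k$. Let $\cC_k$ be the category of submodules of finitely generated free $\LL_k$-modules. The following results are in \cite[Chapters~II and III]{BIRS}. For the dual categories see also \cite[Section~2]{GLSKM}.
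\begin{itemize}
\item[(b)] We have $\Hom_\LL(X,\LL)=\Ext^1_\LL(X,\LL)=0$ for finite-dimensional $X$.
\item[(c)] The algebra $\LL_k$ is finite-dimensional, and $J_k\ne J_{k-1}$. The category $\cC_k$ is closed under extensions of $\LL$-modules. It is a Frobenius category with projective-injective objects $\add(\LL_k)$.
\item[(d)] Every rigid module in $\cC_r$ lies in $\add(T)$ for a basic cluster-tilting module $T$ of $\cC_r$. Such a module has $r$ indecomposable summands $T_1,\ldots,T_r$. If $T_k$ is not projective in $\cC_r$, it can be exchanged for a module $T_k^*$ to give another cluster-tilting module. We have $\dim\Ext^1_\LL(T_k,T_k^*)=1$, and both middle terms lie in $\add(T/T_k)$.
\end{itemize}
Here $T$ is \emph{cluster-tilting} if $\add(T)=\{X\in\cC_r\mid\Ext^1_\LL(T,X)=0\}$.

\subsection{Flags}
A \emph{flag of type} $a\in\N^r$ in a module $X$ is a chain of submodules $X=X_0\supseteq\cdots\supseteq X_r=0$ with $X_{k-1}/X_k\cong S_{i_k}^{a_k}$. Let $\cF_a(X)$ be the variety of these flags. Evaluation on the product of the one-parameter subgroups belonging to the word is a graded algebra homomorphism $\psi\colon R\to\C[t_1,\ldots,t_r]$ with
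$$
\psi_X:=\psi(\delta_X)=\sum_a\chi(\cF_a(X))\,t^a,
$$
see \cite[Section~6]{GLSKM}.

Every flag satisfies $J_kX\subseteq X_k$. So $\psi_X=0$ unless $X$ is a $\LL_r$-module. For a $\LL_r$-module the flag $(J_kX)_k$ has the lexicographically largest type, and it is the only flag of this type. Thus $\psi_X$ has leading coefficient $1$. By (c), the last non-zero entry of the leading exponent of $\psi_{\LL_k}$ is in position $k$. Therefore $\psi(R)$ has transcendence degree $r$.

\begin{Lem}\label{approx}
Let $0\to P\to X\to M\to0$ be an exact sequence of finite-dimensional $\LL_r$-modules with $P\in\add(\LL_r)$. Then $\psi_P$ is a monomial in $t_1,\ldots,t_r$, and $\psi_X=\psi_P\psi_M$.
\end{Lem}

\begin{proof}
Let $b$ be the type of $(J_kP)_k$. We show by induction on $r$ that taking images is a bijection from the flags of $X$ to the flags of $M$ which lowers the type by $b$. This gives $\psi_X=t^b\psi_M$, and the case $M=0$ gives $\psi_P=t^b$.

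The case $r=0$ is trivial. Let $r\ge1$ and $i:=i_r$. The module $J_{r-1}/J_r$ is a non-zero direct sum of copies of $S_i$. So $S_i\in\cC_r$, and $\Ext^1_\LL(S_i,P)=0$. On the other hand $S_i\notin\cC_{r-1}$, since otherwise $\LL_r\in\cC_{r-1}$ by closure under extensions, contradicting $J_r\ne J_{r-1}$. Writing $\soc_i$ for the $S_i$-isotypic part of the socle, we get $\soc_iP=J_{r-1}P$ and an exact sequence
$$
0\to J_{r-1}P\to\soc_iX\to\soc_iM\to0 .
$$

A flag of $X$ consists of a subspace $X_{r-1}$ with $J_{r-1}X\subseteq X_{r-1}\subseteq\soc_iX$, and a flag of $X/X_{r-1}$ for the word $(i_1,\ldots,i_{r-1})$. The same holds for $M$. The space $J_{r-1}X$ contains $J_{r-1}P$ and maps onto $J_{r-1}M$. So the choices of $X_{r-1}$ correspond bijectively to the choices of $M_{r-1}$, and their dimensions differ by $b_r$. For each choice we apply the induction hypothesis to
$$
0\to P/J_{r-1}P\to X/X_{r-1}\to M/M_{r-1}\to0 .
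$$
This proves the claim.
\end{proof}

The induction in the next proof follows Caldero and Keller \cite{CK}.

\begin{Lem}\label{laurent}
Let $T=T_1\oplus\cdots\oplus T_r$ be any basic cluster-tilting module of $\cC_r$.
\begin{itemize}
\item[(i)] The $\psi_{T_k}$ are algebraically independent, and $\psi(R)$ is contained in $\cL_T:=\C[\psi_{T_1}^{\pm1},\ldots,\psi_{T_r}^{\pm1}]$.
\item[(ii)] If $\prod_k\psi_{T_k}^{a_k}\in\psi(R)$, then $a_k\ge0$ for each non-projective $T_k$.
\end{itemize}
\end{Lem}

\begin{proof}
(i) For $X\in\cC_r$ we show $\psi_X\in\cL_T$ by induction on $\dim\Ext^1_\LL(T,X)$. If this is zero, then $X\in\add(T)$. Otherwise choose $k$ with $\Ext^1_\LL(T_k,X)\ne0$. A non-split sequence $0\to X\to E\to T_k\to0$ has $E\in\cC_r$ and gives an exact sequence
$$
\Hom_\LL(T,T_k)\to\Ext^1_\LL(T,X)\to\Ext^1_\LL(T,E)\to0
$$
whose first map is non-zero. So the induction hypothesis applies to $E$. For extensions in the other direction use $\Hom_\LL(-,T)$ and the symmetry in (a). Now (a) gives $\psi_{T_k}\psi_X\in\cL_T$.

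Next let $M$ be any finite-dimensional $\LL_r$-module. Choose an exact sequence $0\to N'\to P_0\to M\to0$ with $P_0\in\add(\LL_r)$. Since $N'\in\cC_r$, there is an exact sequence $0\to N'\to P\to Y\to0$ in $\cC_r$ with $P\in\add(\LL_r)$. The pushout of $P$ and $P_0$ along $N'$ is an extension of $Y$ by $P_0$, and this splits. We obtain an exact sequence
\begin{equation}\label{eqapprox}
0\to P\to P_0\oplus Y\to M\to0 .
\end{equation}
As $P\in\add(T)$, Lemma~\ref{approx} gives $\psi_M\in\cL_T$. Hence $\psi(R)\subseteq\cL_T$. The algebraic independence follows by comparing transcendence degrees.

(ii) Let $T'$ be obtained by exchanging $T_k$. By (a) and (d) we have $\psi_{T_k}\psi_{T_k^*}=\psi_E+\psi_{E'}$, where $\psi_E$ and $\psi_{E'}$ are monomials in the $\psi_{T_j}$ with $j\ne k$. They are different, since the left-hand side has leading coefficient $1$. So $\psi_{T_k}$ is a non-invertible element of $\cL_{T'}$, whereas the other $\psi_{T_j}$ are invertible. Now apply (i) to $T'$.
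\end{proof}

\subsection{Truncated syzygies}
Let $M$ be an indecomposable finite-dimensional $\LL$-module. Let $\widehat P\to M$ be its projective cover over $\LL$, and let $N$ be the kernel. Choose $a$ with $\m^a\widehat P\subseteq N$. The next lemma is a variant of the familiar fact that over a complete ring indecomposability can be tested on a sufficiently deep truncation.

\begin{Lem}\label{trunc}
There is some $k\ge1$ such that $N/\m^kN$ is indecomposable.
\end{Lem}

\begin{proof}
By (b) we have $N\neq0$, and every endomorphism of $N$ extends uniquely to $\widehat P$. So an idempotent $e\in\End_\LL(N)$ extends to an idempotent $\hat e$. Replacing $e$ by $1-e$ if necessary, we can assume that $\hat e$ induces $0$ on $M$. Then $\hat e(\widehat P)\subseteq\m\widehat P$, which forces $\hat e=0$. Thus $\End_\LL(N)$ has only trivial idempotents.

Since $N$ contains $\m^a\widehat P$, it is $\m$-adically complete. So $\End_\LL(N)$ is the inverse limit of the finite-dimensional algebras $E_k:=\End_\LL(N/\m^kN)$, $k\ge1$. The transition maps have nilpotent kernels. Let $E_k'$ be the image of $E_l$ in $E_k$ for large $l$. The $E_k'$ form a surjective system with the same limit, and idempotents lift along this system. Hence $E_1'$ has only trivial idempotents. So does $E_k$, as soon as its image in $E_1$ is $E_1'$.
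\end{proof}

\subsection{Proof of Theorem~\ref{Main5}}
Let $M$ be indecomposable and rigid. Take $a$ and $k$ as above, and choose $h\ge\max(a+k,\dim M)$. Consider the word consisting of $h$ blocks $(1,2,\ldots,n)$, so that $r=hn$. It is reduced, because the Weyl group is infinite and irreducible \cite{S}.

We have $J_r\subseteq\m^h$, and hence $J_r\widehat P\subseteq\m^kN$. So $M$ is a $\LL_r$-module, and $N':=N/J_r\widehat P$ is indecomposable by Lemma~\ref{trunc}. Form the sequence (\ref{eqapprox}) with $P_0:=\widehat P/J_r\widehat P$, and put $X:=P_0\oplus Y$. In the stable category of $\cC_r$ the object $X$ is the shift of $N'$. Therefore $X$ has at most one non-projective indecomposable summand, counted with multiplicity.

The module $X$ is rigid. Indeed, since $\Ext^1_{\LL_r}(P,M)=0$, the group $\Ext^1_{\LL_r}(X,M)$ is a quotient of $\Ext^1_{\LL_r}(M,M)=0$. Together with $\Ext^1_{\LL_r}(X,P)=0$ this gives $\Ext^1_{\LL_r}(X,X)=0$. By (c) the latter group equals $\Ext^1_\LL(X,X)$.

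Choose a basic cluster-tilting module $T$ with $X\in\add(T)$. Then $\psi_M=\psi_X/\psi_P$ is a Laurent monomial in the $\psi_{T_j}$, and the exponents of the non-projective summands add up to at most $1$.

Suppose that $\delta_M=fg$ with $f$ and $g$ non-invertible in $R$. Then $f$ and $g$ are homogeneous of positive degree. By Lemma~\ref{laurent}, both $\psi(f)$ and $\psi(g)$ are non-zero scalar multiples of Laurent monomials in the $\psi_{T_j}$, with non-negative exponents at the non-projective summands. So one of them, say $\psi(f)$, involves only projective summands. By Lemma~\ref{approx} it is a non-zero scalar multiple of a monomial in $t_1,\ldots,t_r$. Its degree is $\deg f$, and $0<\deg f<h$.

This monomial involves a variable from some block, and it involves no variable from some other block. Setting the variables of the first block equal to zero kills $\psi(f)$, while doing so for the second block does not. But up to renaming variables, both operations give the evaluation of $f$ for the word with $h-1$ blocks. This is a contradiction. Hence $\rho_Z=\delta_M$ is irreducible, and therefore prime.\qed

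\end{document}
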